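\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}

\newcommand{\Pw}{\mathcal{P}(\omega)}
\newcommand{\nonN}{\operatorname{non}(\mathcal{N})}
\newcommand{\covN}{\operatorname{cov}(\mathcal{N})}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}

\begin{document}

\title{The Filter Dichotomy and measure-amenable equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A countable Borel equivalence relation is \emph{measure-amenable} if a finitely additive probability measure can be chosen on each of its classes in a universally measurable way. Kechris proved from the Continuum Hypothesis that these are exactly the relations which are hyperfinite almost everywhere for every measure. We show that the Filter Dichotomy, together with $\nonN<\mathfrak{d}$, implies that only smooth relations are measure-amenable. Both hypotheses hold in Miller's model, so the measure-amenability of $E_0$ is independent of ZFC. The obstruction is present already for a single measure: in Miller's model there is no Lebesgue measurable choice of means on the orbits of an irrational rotation.
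\end{abstract}

\noindent 2020 Mathematics Subject Classification 03E35; 03E15; 37A20; 28A20

\section{Assignments of means}

A \emph{mean} on a set $S$ is a finitely additive function $m\colon\mathcal{P}(S)\to[0,1]$ with $m(S)=1$. It is \emph{diffuse} if it vanishes on singletons. We identify ultrafilters with two-valued means. The image of $m$ under a function $h$ is the mean $h_*m$ given by $h_*m(b)=m(h^{-1}[b])$. By a \emph{measure} we always mean a countably additive Borel probability measure on a standard Borel space. A function is \emph{$\mu$-measurable} if it is measurable for the completion of $\mu$, and \emph{universally measurable} if this holds for every $\mu$. We identify $\Pw$ with $2^\omega$ and write $\lambda$ for its coin-tossing measure. For a subset $A$ of a product, $A_x$ is the section $\{y\mid(x,y)\in A\}$.

A Borel equivalence relation $E$ on a standard Borel space $X$ is \emph{countable} if all of its classes $[x]_E$ are countable. Such a relation is \emph{hyperfinite} if it is an increasing union of a sequence of Borel equivalence relations with finite classes. It is \emph{smooth} if there is a Borel function $t$ from $X$ to a Polish space such that $xEy\Leftrightarrow t(x)=t(y)$, or equivalently if some Borel set meets each class in exactly one point. It is \emph{$\mu$-hyperfinite}, or \emph{$\mu$-smooth}, if its restriction to some $\mu$-conull Borel set is hyperfinite, or smooth. The relation $E_0$ of equality modulo finite sets on $\Pw$ is hyperfinite and is not $\lambda$-smooth.

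\begin{df}\label{assdef}
An \emph{assignment of means} for a countable Borel equivalence relation $E$ on $X$ is a family $\langle\varphi_x:x\in X\rangle$ such that $\varphi_x$ is a mean on $[x]_E$, and $\varphi_x=\varphi_y$ whenever $xEy$. For $B\subseteq X$ we write $\varphi_x(B)$ for $\varphi_x(B\cap[x]_E)$. The assignment is
\begin{itemize}
\item \emph{$\mu$-measurable} if $x\mapsto\varphi_x(A_x)$ is $\mu$-measurable for each Borel $A\subseteq X\times X$;
\item \emph{universally measurable} if it is $\mu$-measurable for every $\mu$;
\item \emph{weakly universally measurable} if $x\mapsto\varphi_x(B)$ is universally measurable for each Borel $B\subseteq X$.
\end{itemize}
The relation $E$ is \emph{measure-amenable} if it has a universally measurable assignment of means.
\end{df}

By uniform approximation, it makes no difference if bounded Borel functions are used here in place of Borel sets. Measure-amenability was introduced by Kechris \cite{Ke91,Ke93}, who called it amenability. The present name is from \cite{JKL}. Using the theorem of Connes, Feldman and Weiss \cite{CFW}, Kechris \cite{Ke93} proved that under the Continuum Hypothesis (CH) a relation is measure-amenable if and only if it is $\mu$-hyperfinite for every $\mu$. The existence of a $\mu$-measurable assignment is also a common definition of amenability for a measured equivalence relation (see \cite{Re,Mon,Moo}, for instance). The other standard definition asks for an invariant conditional expectation from $L^\infty(E)$ onto $L^\infty(X,\mu)$, and its equivalence with $\mu$-hyperfiniteness is a theorem of ZFC \cite{CFW}. Passing from such an operator to actual means on the classes is the step for which extra hypotheses have been used.

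The usual tool for this step is a \emph{medial limit}, that is, a diffuse mean on $\omega$ which is universally measurable as a function on $\Pw$. Medial limits exist under CH, by theorems of Christensen and Mokobodzki \cite{Ch,Me}, and more generally when $\covM=\mathfrak{c}$ (538S of \cite{F5}). We recall how they are applied.

\begin{remark}\label{medial}
Let $E$ be the increasing union of Borel equivalence relations $F_n$ with finite classes, and let $m$ be a diffuse mean on $\omega$. Then
\[
\varphi_x(B)=\int\frac{|B\cap[x]_{F_n}|}{|[x]_{F_n}|}\,dm(n)
\]
defines an assignment of means. If $m$ is a medial limit, then $a\mapsto\int a\,dm$ is universally measurable on $[0,1]^\omega$, being the uniform limit of the functions $a\mapsto k^{-1}\sum_{j=1}^k m(\{n\mid a_n\geq j/k\})$. In this case the assignment is universally measurable.
\end{remark}

This leaves the problem of whether ZFC alone proves that hyperfinite relations are measure-amenable. As far as we know it has remained open, even for $E_0$, and even if one asks only for a $\lambda$-measurable assignment. There are two closely related results. Kechris and Miller \cite{KeMi} proved in ZFC that a relation with a Borel assignment of means is smooth, and that a relation with a Baire measurable assignment is smooth on a comeager set. Larson \cite{La} proved that medial limits do not exist under the Filter Dichotomy. Larson's theorem rules out the construction in Remark \ref{medial}, but it does not address assignments in which the limiting procedure varies with the class.

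We solve the problem by showing that, consistently, only smooth relations are measure-amenable (Corollary \ref{main}). The proof is based on Larson's idea of using the Filter Dichotomy to turn a mean into an ultrafilter. We apply it to a nonnull family of means at once, and then evaluate each mean at a set which depends on its own index.

\section{Fields of means}

In this section we reduce the problem to a statement about means on $\omega$.

\begin{df}
A \emph{field of means} over a standard Borel space $X$ is a family $\langle m_x:x\in X\rangle$ of means on $\omega$. It is \emph{$\mu$-measurable} if $x\mapsto m_x(A_x)$ is $\mu$-measurable for each Borel $A\subseteq X\times\omega$. We write $(*)$ for the statement that there is no $\lambda$-measurable field of diffuse means over $\Pw$.
\end{df}

A medial limit gives a constant field which refutes $(*)$. In general, however, the members of a measurable field have no regularity at all, so Larson's argument cannot be applied to them one at a time.

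\begin{remark}
Under CH there is a $\lambda$-measurable field of nonprincipal ultrafilters. List the Borel subsets of $\Pw\times\omega$ as $A^\xi$ $(\xi<\omega_1)$. Recursively choose Borel functions $a_\xi\colon\Pw\to[\omega]^\omega$ such that, for each $x$, the sets $a_\xi(x)$ decrease modulo finite sets and $a_\xi(x)$ is contained in or disjoint from $A^\xi_x$. This is possible because a pseudo-intersection of countably many sets can be chosen in a Borel way. For each $x$ the sets $a_\xi(x)$ and the cofinite sets generate an ultrafilter $U_x$, and $A^\xi_x\in U_x$ if and only if $a_\xi(x)\subseteq A^\xi_x$, which is a Borel condition on $x$.
\end{remark}

\begin{lem}\label{ca}
Assume $(*)$. If $\mu$ is an atomless measure on $X$ and $\langle m_x:x\in X\rangle$ is a $\mu$-measurable field of means, then $m_x$ is countably additive for $\mu$-almost every $x$.
\end{lem}

\begin{proof}
The function $s(x)=\sum_n m_x(\{n\})$ is $\mu$-measurable, and $m_x$ is countably additive exactly when $s(x)=1$. Suppose that $s<1$ on a Borel set $D$ of positive measure. For $x\in D$ let
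\[
m'_x(a)=\frac{1}{1-s(x)}\Bigl(m_x(a)-\sum_{n\in a}m_x(\{n\})\Bigr).
\]
These are diffuse means, and they form a field over $D$ which is measurable for the normalized restriction of $\mu$. Some Borel isomorphism from $D$ to $\Pw$ carries this restriction to $\lambda$ (17.41 of \cite{Ke95}). Transferring the field along it contradicts $(*)$.
\end{proof}

Let $E$ be a countable Borel equivalence relation on $X$. By the Lusin--Novikov theorem (18.10 of \cite{Ke95}) there are Borel functions $g_n\colon X\to X$ such that $[x]_E=\{g_n(x)\mid n\in\omega\}$ for all $x$. For $y\in[x]_E$ let $c_x(y)$ be the least $n$ with $g_n(x)=y$. Then $c_x$ is an injection from $[x]_E$ into $\omega$, and $(x,y)\mapsto c_x(y)$ is Borel on $E$. We use this notation in the next two proofs.

\begin{thrm}\label{single}
Assume $(*)$. Let $E$ be a countable Borel equivalence relation on $X$, and let $\mu$ be a measure on $X$. Then $E$ has a $\mu$-measurable assignment of means if and only if $E$ is $\mu$-smooth.
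\end{thrm}

\begin{proof}
If $E$ is smooth on a conull Borel set $Z$, take a Borel transversal $T$ for its restriction to $Z$. Give each class meeting $Z$ the point mass at its member of $T$, and give the other classes arbitrary means. This assignment is $\mu$-measurable.

Conversely, let $\langle\varphi_x:x\in X\rangle$ be $\mu$-measurable. The classes which contain atoms of $\mu$ form a countable invariant set, on which $E$ is smooth. Removing this set and normalizing, we may assume that $\mu$ is atomless. Let $m_x=(c_x)_*\varphi_x$. For each Borel $A\subseteq X\times\omega$, the set
\[
A'=\{(x,y)\in E\mid (x,c_x(y))\in A\}
\]
is Borel, and $m_x(A_x)=\varphi_x(A'_x)$. So $\langle m_x:x\in X\rangle$ is a $\mu$-measurable field.

By Lemma \ref{ca} there is a conull Borel set $Z$ on which $m_x$ is countably additive and all of the functions $x\mapsto m_x(\{n\})$ are Borel. For $x\in Z$, the points $y\in[x]_E$ which maximize $\varphi_x(\{y\})$ form a nonempty finite set, which depends only on $[x]_E$. Let $t(x)$ be the least member of this set in a fixed Borel linear order of $X$. Then $t$ is Borel on $Z$, and for $x,y\in Z$ we have $xEy$ if and only if $t(x)=t(y)$.
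\end{proof}

When all measures are considered, it is enough to test the means on Borel subsets of $X$.

\begin{thrm}\label{universal}
Assume $(*)$. The following are equivalent for a countable Borel equivalence relation $E$ on $X$.
\begin{enumerate}
\item $E$ is smooth.
\item $E$ is measure-amenable.
\item $E$ has a weakly universally measurable assignment of means.
\end{enumerate}
\end{thrm}

\begin{proof}
Point masses on a Borel transversal show that the first statement implies the second, and the second clearly implies the third. Suppose then that $\langle\varphi_x:x\in X\rangle$ is weakly universally measurable and that $E$ is not smooth. By the Glimm--Effros dichotomy \cite{HKL} there is a Borel injection $e\colon\Pw\to X$ such that $xE_0y$ if and only if $e(x)\,E\,e(y)$.

We first show that $\varphi_{e(x)}$ is diffuse for almost every $x$. Fix a countable algebra $\mathcal{A}$ of Borel subsets of $X$ which separates points. For each $B\in\mathcal{A}$, the function $x\mapsto\varphi_{e(x)}(B)$ is $\lambda$-measurable and $E_0$-invariant. By the zero-one law it is almost everywhere equal to a constant $r(B)$. Let $Z$ be a conull Borel set on which all of these equalities hold. The function $r$ is finitely additive on $\mathcal{A}$, and any finitely many points of $X$ lie in pairwise disjoint members of $\mathcal{A}$. It follows that
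\[
S=\bigl\{u\in X\bigm|\inf\{r(B)\mid u\in B\in\mathcal{A}\}>0\bigr\}
\]
is countable. If $x\in Z$ and $\varphi_{e(x)}(\{u\})>0$, then $u\in S$ and $e(x)\,E\,u$. This happens for only countably many $x$, and we remove these from $Z$.

The uncountable Borel set $Z$ contains a Cantor set $Q$, and $E_0$ is meager in $Q\times Q$ because its classes are countable. By Mycielski's theorem (19.1 of \cite{Ke95}), $Q$ contains a Cantor set of pairwise $E_0$-inequivalent points. Composing with $e$, we get a Borel function $p\colon\Pw\to X$ which sends distinct points to $E$-inequivalent points, such that every $\varphi_{p(x)}$ is diffuse.

Let $m_x=(c_{p(x)})_*\varphi_{p(x)}$. This is a diffuse mean on $\omega$. Given a Borel set $A\subseteq\Pw\times\omega$, let
\[
B=\{u\in X\mid \text{for some }x,\ u\,E\,p(x)\text{ and }c_{p(x)}(u)\in A_x\}.
\]
Each $u$ is equivalent to $p(x)$ for at most one $x$. So $B$ is an injective projection of a Borel set, and is therefore Borel. For the same reason $B\cap[p(x)]_E=c_{p(x)}^{-1}[A_x]$, and thus
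\[
m_x(A_x)=\varphi_{p(x)}(B)
\]
for all $x$. Since $u\mapsto\varphi_u(B)$ is measurable for the image of $\lambda$ under $p$, the right side is a $\lambda$-measurable function of $x$. This contradicts $(*)$.
\end{proof}

Theorems \ref{single} and \ref{universal} weaken universal measurability in two different ways, and one cannot do both at once. Apply the formula of Remark \ref{medial} to $E_0$, with $F_n$ the relation of agreement from $n$ onward and with any diffuse $m$. By the reverse martingale theorem, for each Borel $B\subseteq\Pw$ we have $\varphi_x(B)=\lambda(B)$ for almost every $x$.

\section{The Filter Dichotomy}

From now on, filters on $\omega$ are proper and contain the cofinite sets. We write $\nonN$ for the least size of a set which is not $\lambda$-null, and $\mathfrak{d}$ for the least size of a dominating subset of $\omega^\omega$.

\begin{df}
The \emph{Filter Dichotomy} asserts that whenever $F$ is a nonmeager filter on $\omega$, some finite-to-one $h\colon\omega\to\omega$ makes $\{b\subseteq\omega\mid h^{-1}[b]\in F\}$ an ultrafilter.
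\end{df}

\emph{Miller's model} is obtained from a model of CH by a countable support iteration of rational perfect set forcing of length $\omega_2$. It satisfies the Filter Dichotomy \cite{BlLa}, and also $\nonN=\aleph_1<\mathfrak{d}=\aleph_2$ (see Section 11.9 of \cite{Bl10} and Section 7.5 of \cite{BaJu}).

The first lemma goes back to Godefroy and Talagrand \cite{GoTa}, and is also the starting point of \cite{La}. It requires no measurability.

\begin{lem}\label{nonmeager}
If $m$ is a diffuse mean on $\omega$, then the filter $F_m=\{a\subseteq\omega\mid m(a)=1\}$ is nonmeager.
\end{lem}

\begin{proof}
If $F_m$ is meager, then by Talagrand's characterization \cite{Ta} there is a partition of $\omega$ into finite intervals $I_k$ such that each member of $F_m$ meets all but finitely many of them. Let $a$ range over an uncountable almost disjoint family of infinite sets. The sets $\bigcup_{k\in a}I_k$ are almost disjoint, so for each $n\geq1$ at most $n$ of them have mean at least $1/n$. Hence one of them has mean $0$. Its complement is in $F_m$ and misses infinitely many of the intervals.
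\end{proof}

If $U$ and $U'$ are nonprincipal ultrafilters, then $U\cap U'$ is the filter of the mean $(U+U')/2$. So the Filter Dichotomy implies the principle of Near Coherence of Filters, which says that $h_*U=h_*U'$ for some finite-to-one $h$. Blass \cite{Bl86} proved from this principle that some nonprincipal ultrafilter has a base of size less than $\mathfrak{d}$. We use such an ultrafilter to collapse many means with one function. Arguments of this kind are familiar from the study of near coherence (compare \cite{Bl86,Mil}).

\begin{lem}\label{collapse}
Assume the Filter Dichotomy, and let $M$ be a set of fewer than $\mathfrak{d}$ diffuse means on $\omega$. Then there are a finite-to-one $h\colon\omega\to\omega$ and a nonprincipal ultrafilter $W$ such that $h_*m=W$ for all $m\in M$. Moreover, we may take $h(n)\leq n/2$ for all $n$.
\end{lem}

\begin{proof}
Fix a nonprincipal ultrafilter $U$ with a base $\mathcal{B}$ of size less than $\mathfrak{d}$. For each $m\in M$, the filter $F_m\cap U$ is the filter of the diffuse mean $(m+U)/2$, so it is nonmeager. Let $h_m$ be a finite-to-one function given by the Filter Dichotomy for this filter. If $a$ is a union of fibers of $h_m$, then either $a$ or its complement is in $F_m\cap U$. Therefore
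\begin{equation}\label{agree}
m(a)=U(a)\quad\text{whenever $a$ is a union of fibers of $h_m$.}
\end{equation}

For $m\in M$, $a\in\mathcal{B}$ and $n\in\omega$, let $f_{m,a}(n)$ be the least $n'>n$ such that $[n,n')$ contains a fiber of $h_m$ which meets $a$. This is defined because $a$ is infinite and the fibers are finite. The functions $f_{m,a}$ are nondecreasing, and there are fewer than $\mathfrak{d}$ of them. So there is a $g\in\omega^\omega$ such that for each $f=f_{m,a}$ we have $g(n)\geq f(f(n))$ for some $n$. We may assume that $g$ is increasing and that $g(n)\geq n+2$ for all $n$. Let $n_0=0$ and $n_{k+1}=g(n_k)$, and let $h$ take the value $k$ on $J_k=[n_k,n_{k+1})$. Since $n_k\geq2k$, we have $h(n)\leq n/2$.

We claim that for each $f=f_{m,a}$ there is a $j$ with $f(n_j)\leq n_{j+1}$. Fix $n$ with $g(n)\geq f(f(n))$, and let $k=h(n)$. If $f(n)\leq n_{k+1}$, then $f(n_k)\leq n_{k+1}$. Otherwise
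\[
f(n_{k+1})\leq f(f(n))\leq g(n)\leq g(n_{k+1})=n_{k+2}.
\]
This proves the claim.

Fix $m\in M$, and let $d_m$ be the union of those fibers of $h_m$ which are contained in a single interval $J_k$. By the claim $d_m$ meets every member of $\mathcal{B}$, so $d_m\in U$. Suppose that $h^{-1}[b]\in U$. Then $d_m\cap h^{-1}[b]$ is a union of fibers of $h_m$ and belongs to $U$, so (\ref{agree}) gives $m(h^{-1}[b])=1$. It follows that $h_*m=h_*U$. The ultrafilter $W=h_*U$ does not depend on $m$, and it is nonprincipal because $h$ is finite-to-one.
\end{proof}

\begin{thrm}\label{diag}
Assume the Filter Dichotomy and $\nonN<\mathfrak{d}$. For every field $\langle m_x:x\in\Pw\rangle$ of diffuse means there is a finite-to-one $h\colon\omega\to\omega$, with $h(n)\leq n/2$ for all $n$, such that the function
\[
x\mapsto m_x(h^{-1}[x])
\]
is not $\lambda$-measurable. In particular, $(*)$ holds.
\end{thrm}

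\begin{proof}
Let $Y\subseteq\Pw$ be a nonnull set of size $\nonN$. We may assume that $Y$ is closed under finite changes and complementation. Apply Lemma \ref{collapse} to $\{m_x\mid x\in Y\}$ to get $h$ and $W$, and let
\[
B=\{x\subseteq\omega\mid m_x(h^{-1}[x])=1\}.
\]
For $x\in Y$ we have $m_x(h^{-1}[x])=W(x)$, so $B\cap Y=W\cap Y$.

Suppose that $B$ is $\lambda$-measurable. We adapt Sierpi\'nski's proof \cite{Si} that nonprincipal ultrafilters are nonmeasurable. Let
\begin{align*}
B'&=\{x\mid x\bigtriangleup s\in B\text{ for every finite }s\subseteq\omega\},\\
C&=\{x\in B'\mid \omega\setminus x\notin B'\},\\
C'&=\{\omega\setminus x\mid x\in C\}.
\end{align*}
The sets $C$ and $C'$ are measurable, disjoint and of equal measure. They are also closed under finite changes, so by the zero-one law both are null.

Since $Y$ and $W$ are closed under finite changes, $B'\cap Y=W\cap Y$. For each $x\in Y$, the set $\omega\setminus x$ is also in $Y$, and exactly one of the two is in $W$. So exactly one of them is in $B'$, which means that $x\in C\cup C'$. Thus $Y$ is null, a contradiction.

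The last assertion follows because $h^{-1}[x]$ is the section at $x$ of the Borel set $\{(x,n)\mid h(n)\in x\}$.
\end{proof}

Theorems \ref{single}, \ref{universal} and \ref{diag} now give our main result.

\begin{cor}\label{main}
In Miller's model, a countable Borel equivalence relation is measure-amenable if and only if it is smooth, and it has a $\mu$-measurable assignment of means if and only if it is $\mu$-smooth. Consequently, if ZFC is consistent, then each of the following statements is independent of ZFC.
\begin{enumerate}
\item $E_0$ is measure-amenable.
\item Some nonsmooth countable Borel equivalence relation is measure-amenable.
\item A countable Borel equivalence relation is measure-amenable if and only if it is $\mu$-hyperfinite for every $\mu$.
\item The orbit relation of an irrational rotation of the circle has a Lebesgue measurable assignment of means.
\end{enumerate}
\end{cor}

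\begin{proof}
Miller's model satisfies the hypotheses of Theorem \ref{diag}, so it satisfies $(*)$, and the first sentence follows. Both $E_0$ and the orbit relation of an irrational rotation are hyperfinite (see \cite{JKL}). By ergodicity, neither is smooth on a conull set. So all four statements fail in Miller's model. Under CH they all hold, by Remark \ref{medial} and Kechris's theorem \cite{Ke93}.
\end{proof}

\section{Random reals}

The continuum is $\aleph_2$ in Miller's model. The next theorem shows that the conclusions of Theorems \ref{single} and \ref{universal} place no bound on it.

\begin{thrm}\label{random}
Let $\kappa$ be an infinite cardinal, and let $\nu$ be the coin-tossing probability on $2^\kappa$. If $(*)$ holds, then it continues to hold after forcing with the measure algebra of $\nu$.
\end{thrm}

\begin{proof}
Suppose that a set $b$ of positive measure forces that $\langle\dot m_x:x\in\Pw\rangle$ is a $\lambda$-measurable field of diffuse means. Let $\nu_b$ be $\nu$ conditioned on $b$. For $x$ and $a$ in the ground model, the name $\dot m_x(a)$ is represented by a measurable function from $b$ to $[0,1]$, unique up to a null set. Let $m_x(a)$ be its integral with respect to $\nu_b$. Each $m_x$ is a diffuse mean. We show that this field is $\lambda$-measurable in the ground model, which contradicts $(*)$.

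Fix a Borel set $A\subseteq\Pw\times\omega$. It is forced by $b$ that $x\mapsto\dot m_x(A_x)$ is measurable, where $A$ is reinterpreted in the extension. So there are names $\dot f_n$ for locally constant functions from $\Pw$ to $\mathbb{Q}\cap[0,1]$, and names $\dot C_n$ for clopen sets of measure at most $2^{-n}$, such that $b$ forces
\[
\dot m_x(A_x)=\lim_n\dot f_n(x)\quad\text{for every $x$ lying in only finitely many $\dot C_n$.}
\]
There are only countably many possible values for each of these names. They are therefore represented by countably valued measurable functions $r\mapsto f^r_n$ and $r\mapsto C^r_n$ on $b$. The set
\[
N=\{(r,x)\mid x\in C^r_n\text{ for infinitely many }n\}
\]
is measurable in the product, and each $N_r$ is $\lambda$-null. By Fubini's theorem, for $\lambda$-almost every $x$ the set $\{r\mid(r,x)\in N\}$ is $\nu_b$-null. For each such $x$, the condition $b$ forces that $x$ lies in only finitely many $\dot C_n$, and hence
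\[
m_x(A_x)=\int\limsup_n f^r_n(x)\,d\nu_b(r).
\]
The right side is a Borel function of $x$.
\end{proof}

Adding $\kappa=\kappa^{\aleph_0}$ random reals makes $\covN=\mathfrak{c}=\kappa$ (see \cite{BaJu}). Doing this over Miller's model gives the following. By contrast, $\covM=\mathfrak{c}$ implies that every hyperfinite relation is measure-amenable, by Remark \ref{medial}.

\begin{cor}
It is consistent, with $\covN=\mathfrak{c}$ and $\mathfrak{c}$ arbitrarily large, that every measure-amenable countable Borel equivalence relation is smooth.
\end{cor}

\section{Liftings}

Theorem \ref{diag} also applies to another classical use of medial limits. A measurable set $A\subseteq\Pw$ has \emph{density zero} at $z$ if $2^j\lambda(A\cap[z]_j)\to0$, where $[z]_j=\{y\mid y\cap j=z\cap j\}$.

\begin{df}
A \emph{density lifting} is a family $\langle\rho_z:z\in\Pw\rangle$ of finitely additive probabilities on the $\lambda$-measurable sets such that $\rho_z(A)=0$ whenever $A$ has density zero at $z$.
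\end{df}

By the Lebesgue density theorem, such a family is a linear lifting for $\lambda$. If $m$ is a medial limit, then $\rho_z(A)=\int2^j\lambda(A\cap[z]_j)\,dm(j)$ defines a density lifting for which every function $z\mapsto\rho_z(A)$ is universally measurable. Shelah \cite{Sh} showed that there may be no lifting with Borel values, and Burke and Shelah \cite{BuSh} extended this to linear liftings. The following theorem concerns only density liftings, but it excludes universally measurable values.

\begin{thrm}\label{lifting}
Assume the Filter Dichotomy and $\nonN<\mathfrak{d}$. For every density lifting there is an open set $A$ such that $z\mapsto\rho_z(A)$ is not universally measurable.
\end{thrm}

\begin{proof}
For $x\subseteq\omega$ let $\hat x=\{2k\mid k\in x\}$. For $z$ in the conull set of subsets of $\omega$ which have an odd member, let $n(z)$ be the least $n$ with $2n+1\in z$. Define
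\[
m_x(a)=\rho_{\hat x}(\{z\mid n(z)\in a\}).
\]
Each set $\{z\mid n(z)=n\}$ misses a neighborhood of $\hat x$, so $m_x$ is a diffuse mean. Let $h$ be given by Theorem \ref{diag} for this field, and let
\[
A=\{z\mid 2h(n(z))\in z\},\qquad D^x=\{z\mid 2h(n(z))\in\hat x\}.
\]
The set $A$ is open, and $\rho_{\hat x}(D^x)=m_x(h^{-1}[x])$.

If $z\in[\hat x]_j$ belongs to $A\bigtriangleup D^x$, then $j\leq2h(n(z))\leq n(z)$, so $z$ has no odd member in $[j,2j)$. The set of such $z$ has relative measure at most $2^{-\lfloor j/2\rfloor}$ in $[\hat x]_j$. Thus $A\bigtriangleup D^x$ has density zero at $\hat x$, and
\[
\rho_{\hat x}(A)=m_x(h^{-1}[x])
\]
for every $x$. By the choice of $h$, the function $z\mapsto\rho_z(A)$ is not measurable for the image of $\lambda$ under $x\mapsto\hat x$.
\end{proof}

We do not know whether Theorem \ref{lifting} extends to all linear liftings, or whether $(*)$ follows from the Filter Dichotomy alone. It also remains open whether $E_0$ can be measure-amenable when there are no medial limits.

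\end{document}
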